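\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\one{\mathbf{1}}
\def\Tcal{\mathcal{T}}
\def\Wcal{\mathcal{W}}
\def\Scal{\mathcal{S}}
\def\Acal{\mathcal{A}}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The Coifman--Fefferman inequality for rough singular integrals]{The Coifman--Fefferman inequality for rough singular integrals.\\[0.3cm]
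{\small Characterization of the weights and quantitative estimates}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a homogeneous singular integral $T_\Omega$ whose angular part $\Omega$ is bounded, has mean zero, and does not vanish identically. For $1<p<\infty$, we show that $T_\Omega$, or its maximal truncation, is controlled in $L^p(w)$ by the Hardy--Littlewood maximal function if and only if $w$ satisfies Muckenhoupt's $C_p$ condition. The boundedness of $\Omega$ cannot be relaxed. For Calder\'on--Zygmund operators we obtain the same control with a constant that is linear in the $C_p$ characteristic. This proves a conjecture of J. Canto, together with its endpoint case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the problem of describing the weights $w$ for which a given singular integral $T$ satisfies
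\begin{equation}\label{CF}
\|Tf\|_{L^p(w)}\le C\|Mf\|_{L^p(w)},\qquad f\in L^\infty_c(\R^n),
\end{equation}
where $M$ is the Hardy--Littlewood maximal operator. R. Coifman and C. Fefferman \cite{CF} proved \eqref{CF} for maximally truncated Calder\'on--Zygmund operators and $w\in A_\infty$. For the Hilbert transform and $1<p<\infty$, B. Muckenhoupt \cite{Muck} found a weaker condition that is necessary, and conjectured that it is sufficient. This is the $C_p$ condition: for some $C,\delta>0$, every cube $Q$, and every measurable $E\subset Q$,
\begin{equation}\label{Cp}
w(E)\le C\Big(\frac{|E|}{|Q|}\Big)^{\delta}\int_{\R^n}(M\one_Q)^p\,w .
\end{equation}
E. Sawyer \cite{Sawyer} showed that $C_q$ is sufficient if $q>p$, and that $C_p$ is necessary when \eqref{CF} holds for all the Riesz transforms. The weak type version of \eqref{CF} was characterized by A.K. Lerner \cite{Lerner}. Very recently, A.K. Lerner and S. Ombrosi \cite{LO} have proved Muckenhoupt's conjecture by means of an estimate for sparse operators.

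Less is known for rough kernels. Given $\Omega\in L^1(S^{n-1})$ with mean zero, let
\[
T_\Omega f(x)=\lim_{a\to0}\int_{|y|>a}\frac{\Omega(y/|y|)}{|y|^n}f(x-y)\,dy,
\qquad
T^*_\Omega f(x)=\sup_{a>0}\Big|\int_{|y|>a}\frac{\Omega(y/|y|)}{|y|^n}f(x-y)\,dy\Big|.
\]
For bounded $\Omega$ and $w\in A_\infty$, inequality \eqref{CF} for $T_\Omega$ is due to K. Li, C. P\'erez, I.P. Rivera-R\'ios, and L. Roncal \cite{LPRR}. J. Canto, K. Li, L. Roncal, and O. Tapiola \cite{CLRT} state the general characterization problem, and reach the weights in $C_q$ with $q>\max\{1,p\}$. Both works rest on the domination by sparse forms obtained in \cite{CCDO}. As far as we know, neither the sufficiency nor the necessity of $C_p$ was known for $T_\Omega$. In dimension $n\ge2$ we know of no proof of the necessity even for a single Riesz transform.

In Section \ref{sec:weights} we solve this problem for every bounded $\Omega$ and every $1<p<\infty$ (see Section \ref{sec:prelim} for definitions).

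\begin{theorem}\label{thm:main}
Let $1<p<\infty$, and let $\Omega\in L^\infty(S^{n-1})\setminus\{0\}$ have mean zero. For a weight $w$ the following are equivalent:
\begin{enumerate}
\item[$(a)$] $w\in C_p$;
\item[$(b)$] $\|T_\Omega f\|_{L^p(w)}\lesssim\|Mf\|_{L^p(w)}$ for all $f\in L^\infty_c(\R^n)$;
\item[$(c)$] $\|T^*_\Omega f\|_{L^p(w)}\lesssim\|Mf\|_{L^p(w)}$ for all $f\in L^\infty_c(\R^n)$.
\end{enumerate}
The same holds with any non-degenerate Calder\'on--Zygmund operator in place of $T_\Omega$.
\end{theorem}

The sufficiency is proved in Section \ref{sec:estimates} in a quantitative form. For Calder\'on--Zygmund operators and $1<p<q$, J. Canto \cite{Canto} obtained the constant $(1+[w]_{C_q})\log(e+[w]_{C_q})$, and conjectured that the logarithm can be removed, \cite[Conjecture 1.3]{Canto}. Part $(a)$ below proves that conjecture, and allows $p=q$ as well.

\begin{theorem}\label{thm:quant}
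Let $1<q<\infty$, $0<p\le q$, $w\in C_q$, and $f\in L^\infty_c(\R^n)$.
\begin{enumerate}
\item[$(a)$] If $T$ is a Calder\'on--Zygmund operator, then
\[
\|T^*f\|_{L^p(w)}\le C_{n,p,q,T}\,(1+[w]_{C_q})\,\|Mf\|_{L^p(w)}.
\]
The same estimate holds for sparse operators, uniformly in the sparse family.
\item[$(b)$] If $\Omega\in L^\infty(S^{n-1})$ has mean zero, then
\[
\|T^*_\Omega f\|_{L^p(w)}\le C_{n,p,q}\,\|\Omega\|_\infty\,(1+[w]_{C_q})^2\,\|Mf\|_{L^p(w)}.
\]
\end{enumerate}
\end{theorem}

The power in $(a)$ is optimal, see Remark \ref{rem:sharp}. The qualitative content of $(a)$ belongs to \cite{LO} when $p=q$, and to \cite{Sawyer, CLPR} when $p<q$; our proof does not use those results. For $p<q$, part $(b)$ improves on \cite{CLRT}, where $T_\Omega$ is treated without maximal truncations, and the power of $1+[w]_{C_q}$ is $\max\{3,1+2/p\}$ with a further logarithmic factor.

Finally, in Section \ref{sec:kernels} we show that the bounded kernels are the only ones for which $C_p$ is sufficient.

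\begin{theorem}\label{thm:kernels}
Let $n\ge2$ and $1<p<\infty$, and let $\Omega\in L^1(S^{n-1})\setminus L^\infty(S^{n-1})$ have mean zero. There exist $w\in C_p$ and $f\in C^\infty_c(\R^n)$ such that $Mf\in L^p(w)$ and $T_\Omega f\notin L^p(w)$.
\end{theorem}

If $\Omega$ belongs to $L^r(S^{n-1})$ for every finite $r$, then $T_\Omega$ is dominated by $(1,s)$ sparse forms for every $s>1$, see \cite[Theorem A]{CCDO}. By Theorem \ref{thm:kernels}, that property does not imply \eqref{CF} for $w\in C_p$. Hence the route followed in \cite{LPRR, CLRT} cannot by itself give Theorem \ref{thm:main}.

We follow instead the scheme used by C. Prisuelos-Arribas in \cite[Section 5]{PA} to interpolate weighted tent spaces, which refines one of R. Coifman, Y. Meyer, and E.M. Stein \cite{CMS}. The upper half space is cut along the tents over the level sets $O_k$ of a controlling function. The $k$-th slice does not vanish over $O_{k+1}$, but it can be estimated there through a Whitney decomposition. In \cite{PA} this is combined with reverse H\"older inequalities and changes of angle for $A_\infty$ weights. A $C_q$ weight need not be doubling, so we need substitutes for both tools. These are a reverse H\"older inequality in which the tail of $w$ appears with a very small power (Proposition \ref{prop:RH}), and a change of angle that only counts the levels at which the local mass of $f$ drops (Proposition \ref{prop:angle}).

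We do not determine whether the power $2$ in Theorem \ref{thm:quant}, part $(b)$, is optimal, and we give no characterization for $0<p\le1$.

\section{Preliminaries}\label{sec:prelim}

Cubes have sides parallel to the axes, $\ell(Q)$ is the side length of $Q$, and $\avg{f}{Q}$ is the average of $f$ over $Q$. The operator $M$ is the uncentered one over cubes. We shall use its weak type $(1,1)$ and the bound $\|M\|_{L^{r'}\to L^{r'}}\le C_nr$, for $1\le r<\infty$. Norms $\|\cdot\|_r$ refer to Lebesgue measure. Implicit constants may depend on $n$, $p$, $q$, and the operator under study. Unless stated otherwise, they do not depend on $w$, on $f$, or on the exponent $r$.

\subsection{Weights}
A weight is a non-negative locally integrable function that is not zero a.e. Given $1<q<\infty$, we define its tails by
\[
\tau(Q):=\frac1{|Q|}\int_{\R^n}(M\one_Q)^q\,w,
\qquad
\tau(y,t):=\int_{\R^n}\frac{t^{n(q-1)}}{(t+|x-y|)^{nq}}\,w(x)\,dx .
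\]
If $t\approx\ell(Q)$ and $\dist(y,Q)\lesssim\ell(Q)$, then $M\one_Q(x)\approx t^n(t+|x-y|)^{-n}$, and therefore
\begin{equation}\label{tails}
\tau(Q)\approx\tau(y,t)\approx\sum_{j\ge0}2^{-jn(q-1)}\avg{w}{2^jQ}.
\end{equation}
The tails are either all finite or all infinite. In the second case $w\in C_q$ trivially, and $\|Mf\|_{L^p(w)}=\infty$ whenever $f\ne0$ and $p\le q$, so there is nothing to prove. We thus assume that they are finite. Following \cite{Canto}, we set
\[
[w]_{C_q}:=\sup_Q\frac{\avg{M(w\one_Q)}{Q}}{\tau(Q)}.
\]
By \cite[Theorem 1.1 and Section 2]{Canto}, $w\in C_q$ if and only if $[w]_{C_q}<\infty$. In that case $\avg{w^{1+\delta}}{Q}^{1/(1+\delta)}\le4\tau(Q)$ with $\delta^{-1}\approx1+[w]_{C_q}$. By H\"older's inequality, there is $c=c(n,q)>0$ such that
\begin{equation}\label{Canto}
w(E)\le4\Big(\frac{|E|}{|Q|}\Big)^{c/(1+[w]_{C_q})}\tau(Q)|Q|,\qquad E\subset Q.
\end{equation}

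\subsection{Tents and Whitney cubes}\label{subsec:tents}
We fix a dyadic lattice $\mathscr D$, in the sense of \cite{LN}, with side lengths $2^j$, $j\in\Z$. By \cite[Theorem 3.1]{LN}, $\mathscr D$ splits into $3^n$ classes such that, within each class, any two of the cubes $3P$ are nested or disjoint.

For a bounded open set $O$, possibly empty, we write
\[
d_O(x):=\tfrac1{10}\dist(x,\R^n\setminus O),\qquad \widehat O:=\{(x,t):0<t\le d_O(x)\}.
\]
Let $\Wcal(O)$ be the family of maximal cubes $W\in\mathscr D$ with $\diam W\le\inf_Wd_O$. These cubes partition $O$, and $\diam W\le d_O\le3\diam W$ on $W$. Put
\[
W^*:=\{y:\dist(y,W)\le4\diam W\}.
\]
Since $d_O$ has Lipschitz constant $1/10$, we have $d_O\approx\ell(W)$ on $W^*$. Hence $2W\subset W^*\subset O$, and the sets $W^*$ have bounded overlap. For the same reason,
\begin{equation}\label{near}
x\in W\ \text{ and }\ |x-y|\le\max\{d_O(x),d_O(y)\}\quad\Longrightarrow\quad y\in W^*.
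\end{equation}

\begin{definition}
A function $g\in L^\infty_c(\R^n)$ is \emph{adapted} to $O$ if $Mg\le1$ on $\R^n\setminus O$.
\end{definition}

In that case $|g|\le1$ a.e. outside $O$. Comparing with a nearby point of $\R^n\setminus O$, we also get
\begin{equation}\label{adapted}
\int_{B(x,t)}|g|\lesssim t^n\quad\text{if } t\ge d_O(x),\ t>0;
\qquad
\int_{W^*}|g|\lesssim|W|\quad\text{if } W\in\Wcal(O).
\end{equation}

\subsection{Operators}
A Calder\'on--Zygmund operator is a linear operator $T$, bounded on $L^2(\R^n)$, that is represented away from the support of the function by a kernel $K$ with $|K(x,y)|\lesssim|x-y|^{-n}$ and
\[
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\omega\Big(\frac{|x-x'|}{|x-y|}\Big)\frac1{|x-y|^n},
\qquad |x-y|>2|x-x'|.
\]
Here $\omega$ is increasing and subadditive, and $\int_0^1\omega(t)\,dt/t<\infty$. We write $T^*$ for its maximal truncation. A kernel $K$, or its operator, is \emph{non-degenerate} if there is $c_0>0$ such that, for every $x\in\R^n$ and $t>0$,
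\begin{equation}\label{nondeg}
\Big|\int_BK(x,y)\,dy\Big|\ge c_0\quad\text{for some ball } B\subset\{y:c_0t<|x-y|<t\}.
\end{equation}
The kernel of $T_\Omega$ is non-degenerate whenever $\Omega\ne0$, by Lebesgue's differentiation theorem and homogeneity.

A family $\Scal$ of cubes from a dyadic grid is sparse if there are disjoint sets $E_P\subset P$, $P\in\Scal$, with $|E_P|\ge c_n|P|$. The associated sparse operator is $\Acal_\Scal f:=\sum_{P\in\Scal}\avg{|f|}{P}\one_P$. By \cite{Lacey, HRT}, given a Calder\'on--Zygmund operator $T$ and $f\in L^\infty_c(\R^n)$, there are sparse families $\Scal_i$ such that
\begin{equation}\label{sparse}
T^*f\lesssim\sum_{i=1}^{3^n}\Acal_{\Scal_i}f\qquad\text{a.e.}
\end{equation}

We need two results on rough operators. Let $n\ge2$, and let $\Omega$ have mean zero and $\|\Omega\|_\infty\le1$. F. Di Plinio, T. Hyt\"onen, and K. Li \cite{DHL} proved that, for $0<\varepsilon<1$ and $f,u\in L^\infty_c(\R^n)$,
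\[
\int_{\R^n}T^*_\Omega f\,|u|\le\frac{C_n}{\varepsilon}\,\sup_{\Scal}\sum_{P\in\Scal}\avg{|f|^{1+\varepsilon}}{P}^{\frac1{1+\varepsilon}}\avg{|u|^{1+\varepsilon}}{P}^{\frac1{1+\varepsilon}}|P|.
\]
Taking $\varepsilon=1/(2r-1)$, and using the sets $E_P$ and the bounds for $M$, we obtain
\begin{equation}\label{DHL}
\|T^*_\Omega f\|_r\lesssim r^2\|f\|_r,\qquad r\ge4.
\end{equation}
Next, fix $0\le\varphi\in C^\infty_c((1/4,1))$ with $\sum_{j\in\Z}\varphi(2^{-j}t)=1$ for $t>0$, and let
\[
K_j(x):=\varphi(2^{-j}|x|)\,\Omega(x/|x|)\,|x|^{-n}.
\]

\begin{theorem}[{A. Seeger, \cite[Lemmas 2.1 and 2.2]{Seeger}}]\label{thm:Seeger}
There exist $\gamma=\gamma(n)>0$ and, for every integer $s>3$, convolution kernels $\Gamma^s_j$, $j\in\Z$, with the following property. Let $\mathcal V$ be a family of disjoint cubes $W$ with $\ell(W)=2^{j_W}$. Let $b_W$ be supported in $W$, with $\int b_W=0$ and $\|b_W\|_1\lesssim|W|$. Then
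\[
\Big\|\sum_{W\in\mathcal V}\Gamma^s_{j_W+s}*b_W\Big\|_2^2
+\sum_{W\in\mathcal V}\big\|(K_{j_W+s}-\Gamma^s_{j_W+s})*b_W\big\|_1
\lesssim2^{-\gamma s}\sum_{W\in\mathcal V}\|b_W\|_1 .
\]
\end{theorem}

\section{Auxiliary results}

The reverse H\"older inequality in \cite{Canto} bounds $\int_Qw^{r'}$ by $\tau(Q)^{r'}|Q|$. We need to replace one full power of the tail by a local average. The proof is an iteration in the style of Gehring's lemma.

\begin{proposition}\label{prop:RH}
Given $1<q<\infty$, there exist $\varepsilon_0,C_0>0$, depending only on $n$ and $q$, with the following property. Let $w$ have finite tails, and assume that, for some $N\ge1$,
\begin{equation}\label{smallsets}
w(E)\le\varepsilon_0\,\tau(Q)|Q|\qquad\text{whenever $Q$ is a cube, $E\subset Q$, and } |E|\le2^{-N}|Q|.
\end{equation}
Then, for every $r\ge C_0N$, every cube $Q$, and every $h\ge0$,
\begin{equation}\label{RH}
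\int_Qw^{r'}\lesssim\tau(Q)^{r'-1}w(2Q)
\qquad\text{and}\qquad
\int_Qh\,w\lesssim\Big(\tau(Q)\int_Qh^r\Big)^{\frac1r}w(2Q)^{\frac1{r'}} .
\end{equation}
\end{proposition}

Note that, by \eqref{Canto}, every $w\in C_q$ satisfies \eqref{smallsets} with $N\approx1+[w]_{C_q}$.

\begin{proof}
The second inequality follows from the first by H\"older's inequality. To prove the first, fix $Q$ and let $\Lambda:=C_12^N$, where $C_1=C_1(n,q)$ is large. For $j\ge1$ set
\[
v:=w\one_{2Q},\qquad\lambda_j:=\Lambda^j\tau(Q),\qquad U_j:=\{x\in(1+2^{-j})Q:Mv(x)>\lambda_j\}.
\]
We claim that $w(U_{j+1})\le\frac12w(U_j)$.

A cube $S$ with $\avg{v}{S}>\lambda_j$ has $|S|\le w(2Q)/\lambda_j\lesssim\Lambda^{-j}|Q|$. Hence $\ell(S)\le2^{-j-3}\ell(Q)$ if $C_1$ is large. If in addition $S$ meets $U_{j+1}$, it follows that $S\subset U_j$. Given $x\in U_{j+1}$, choose such a cube $S=S_x\ni x$ whose side length exceeds half the supremum of all the possible ones. Then
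\begin{equation}\label{stop}
\avg{v}{P}\le\lambda_j\qquad\text{for every cube $P\ni x$ with }\ell(P)\ge2\ell(S).
\end{equation}
By \eqref{tails} and \eqref{stop}, the contribution of $v$ to $\tau(5S)$ is $\lesssim\lambda_j$. As $S\subset\frac32Q$, the contribution of $w-v$ is $\lesssim(|S|/|Q|)^{q-1}\tau(Q)\le\lambda_j$. Thus $\tau(5S)\lesssim\lambda_j$.

Next, let $P$ be a cube that meets $5S$. If $\ell(P)\ge\ell(S)$, then $x\in7P$, so that $\avg{v}{P}\le7^n\lambda_j<\lambda_{j+1}$. Otherwise $P\subset7S$. The weak type of $M$ and \eqref{stop} give
\[
|U_{j+1}\cap5S|\lesssim\lambda_{j+1}^{-1}\int_{7S}v\lesssim\Lambda^{-1}|5S|.
\]
Consequently, for $C_1$ large, \eqref{smallsets} applies to $U_{j+1}\cap5S$ in the cube $5S$. By Vitali's lemma there are disjoint cubes $S_i$, among the $S_x$, with $U_{j+1}\subset\bigcup_i5S_i$. Hence
\[
w(U_{j+1})\le\varepsilon_0\sum_i\tau(5S_i)|5S_i|\lesssim\varepsilon_0\sum_i\lambda_j|S_i|\le\varepsilon_0\sum_iw(S_i)\le\varepsilon_0\,w(U_j),
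\]
and the claim follows for $\varepsilon_0$ small.

We conclude that $w(U_j)\le2^{1-j}w(2Q)$. Choose $C_0$ so that $\Lambda^{r'-1}\le3/2$ for $r\ge C_0N$. Since $w\le Mv$ a.e. in $Q$,
\[
\int_Qw^{r'}\le\lambda_1^{r'-1}w(Q)+\sum_{j\ge1}\lambda_{j+1}^{r'-1}w(U_j)\lesssim\tau(Q)^{r'-1}w(2Q).\qedhere
\]
\end{proof}

The next lemma is the duality argument of C. Fefferman and E.M. Stein \cite{FS} for Marcinkiewicz integrals.

\begin{lemma}\label{lem:dual}
Let $\mathcal V$ be a family of disjoint cubes. For $W\in\mathcal V$, let $0\le\nu_W\lesssim|W|$, and let $\psi_W\ge0$ satisfy $\int\psi_W\,u\lesssim\nu_W\inf_WMu$ for all $u\ge0$. Then
\[
\Big\|\sum_{W\in\mathcal V}\psi_W\Big\|_r\lesssim r\Big(\sum_{W\in\mathcal V}\nu_W\Big)^{1/r},\qquad1\le r<\infty .
\]
\end{lemma}

\begin{proof}
The function $v:=\sum_W\nu_W|W|^{-1}\one_W$ satisfies $v\lesssim1$ and $\|v\|_1=\sum_W\nu_W$. For $u\ge0$ we have $\sum_W\int\psi_Wu\lesssim\int v\,Mu\lesssim r\|v\|_r\|u\|_{r'}$.
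\end{proof}

For a bounded open set $O$, consider the Marcinkiewicz integral
\[
J_Og(x):=\int_O\frac{d_O(y)^{n(q-1)}}{(d_O(y)+|x-y|)^{nq}}\,|g(y)|\,dy .
\]
Split it over the cubes $W\in\Wcal(O)$, and take $\nu_W=\int_W|g|$. Since $q>1$, Lemma \ref{lem:dual} and \eqref{adapted} give
\begin{equation}\label{Marc}
\|J_Og\|_r\lesssim r\|g\|_1^{1/r},\qquad\text{for $g$ adapted to $O$ and } 1\le r<\infty.
\end{equation}
We also record that, by the weak type of $M$,
\begin{equation}\label{minM}
\|\min\{Mg,1\}\|_r\lesssim\|g\|_1^{1/r},\qquad r\ge2 .
\end{equation}

\section{Decomposition into tents}\label{sec:tents}

In this section we reduce \eqref{CF} to an unweighted estimate outside a single tent. By a \emph{family of truncations} we mean operators $\Tcal_{a,b}f(x)=\int K_{a,b}(x,y)f(y)\,dy$, for $0<a<b<\infty$, such that
\begin{equation}\label{trunc}
K_{a,c}=K_{a,b}+K_{b,c}\quad(a<b<c),
\qquad
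|K_{a,b}(x,y)|\lesssim\frac{\one_{\{|x-y|\le b\}}}{(a+|x-y|)^n}.
\end{equation}
We write
\[
\Tcal^*f(x):=\sup_{0<a<b}|\Tcal_{a,b}f(x)|,
\qquad
\Tcal^*_Of(x):=\sup_{0<a<b,\ a\ge d_O(x)}|\Tcal_{a,b}f(x)| .
\]
Suprema of this kind are assumed to be measurable, as they are in our applications.

\begin{theorem}\label{thm:tents}
Suppose that a family of truncations satisfies, for some $\beta\ge0$,
\begin{equation}\label{hyp}
\|\Tcal^*_Og\|_r\lesssim r^\beta\|g\|_1^{1/r}
\end{equation}
for every $r\ge4$, every bounded open set $O$, and every $g$ adapted to $O$. Then, for $1<q<\infty$, $0<p\le q$, $w\in C_q$, and $f\in L^\infty_c(\R^n)$,
\[
\|\Tcal^*f\|_{L^p(w)}\lesssim(1+[w]_{C_q})^\beta\|Mf\|_{L^p(w)} .
\]
\end{theorem}

For the rest of the section we fix $p$, $q$, $w$, and $f$, with $0<\|Mf\|_{L^p(w)}<\infty$. We also fix $r\approx1+[w]_{C_q}$ so large that \eqref{RH} holds, $r\ge4$, and $2pr\ge4$.

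\subsection{Level sets}
For $k\in\Z$, let
\[
O_k:=\{Mf>2^k\},\qquad d_k:=d_{O_k},\qquad\Wcal_k:=\Wcal(O_k),\qquad m_k(y):=2^kd_k(y)^n .
\]
The sets $O_k$ are bounded and open, and they are empty for $k$ large. For each $y$, the sequence $d_k(y)$ is non-increasing and tends to infinity as $k\to-\infty$. One may think of $m_k(y)$ as the mass of $f$ near $y$ at level $k$.

\begin{lemma}\label{lem:mass}
There exist $A=A(n)\ge1$ and $k_0=k_0(f)$ such that:
\begin{enumerate}
\item[$(a)$] $m_k(y)\le A\,m_j(y)$, for all $y\in\R^n$ and $j\le k$;
\item[$(b)$] $m_k(y)\le A\,m_{k+1}(y)$, for all $y\in\supp f$ and $k\le k_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In part $(a)$ we may assume that $y\in O_k$. Let $Q\subset O_k$ be the cube centered at $y$ with diameter $d_k(y)$. There is a cube $P\supset Q$ with $\avg{|f|}{P}\ge c2^k$, where $c=c(n)$. Indeed, if some cube $P'$ that meets $Q$ has $\ell(P')\ge\ell(Q)$ and $\avg{|f|}{P'}>2^k$, we take $P=3P'$. Otherwise $Q\subset\{M(f\one_{3Q})>2^k\}$, and $P=3Q$ works by the weak type of $M$.

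Let $\rho^n:=c2^{k-j-1}$. If $\rho\ge2$, then $\rho P\subset O_j$, and so $d_j(y)\gtrsim\rho\,d_k(y)$. If $\rho<2$, then $k-j\lesssim1$ and we use that $d_j\ge d_k$. In both cases $m_k(y)\lesssim m_j(y)$.

As for part $(b)$, we always have $m_k(y)\lesssim2^k|O_k|\lesssim\|f\|_1$. If $y\in\supp f$ and $k$ is sufficiently negative, the cube centered at $y$ with measure $2^{-k-1}\|f\|_1$ contains $\supp f$, and hence lies in $O_k$. For such $k$ we thus have $m_k(y)\approx\|f\|_1$, with dimensional constants.
\end{proof}

We single out the points at which the mass drops:
\[
D_k:=\Big\{y\in O_k:m_{k+1}(y)<\frac{m_k(y)}{2A}\Big\}.
\]
If $y\in D_k$, part $(a)$ gives $m_l(y)\le m_k(y)/2$ for all $l>k$. Since $q>1$, a geometric sum and another use of part $(a)$ yield
\begin{equation}\label{geom}
\sum_{k\ge l}\one_{D_k}(y)\,m_k(y)^{q-1}\lesssim m_l(y)^{q-1},\qquad l\in\Z,\ y\in\R^n.
\end{equation}
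Outside $D_k$ two consecutive tents have comparable heights:
\begin{equation}\label{nodrop}
d_{k+1}(y)\approx\ell(W),\qquad y\in W^*\setminus D_k,\quad W\in\Wcal_k .
\end{equation}
For $W\in\Wcal_k$ we set
\[
g_{k,W}:=2^{-k-1}f\,\one_{W^*\cap D_k}.
\]
This function is adapted to $O_{k+1}$. Moreover, since $2^{-k}f$ is adapted to $O_k$, \eqref{adapted} gives
\begin{equation}\label{massW}
\int_{W^*}|f|\lesssim2^k|W|,\qquad W\in\Wcal_k.
\end{equation}

\subsection{Change of angle}
Consider the quantities
\[
I:=\sum_{k\in\Z}2^{kp}w(O_k)\approx\|Mf\|_{L^p(w)}^p,
\qquad
\Sigma:=\sum_{k\in\Z}2^{k(p-1)}\int_{D_k}\tau(y,d_k(y))\,|f(y)|\,dy .
\]

\begin{lemma}\label{lem:sum}
Let $B>0$, and let $h_k\ge0$ vanish outside $O_k$. Assume that, for each $k\in\Z$ and $W\in\Wcal_k$, there is $h_{k,W}\ge0$ with
\[
h_k\le B(1+h_{k,W})\ \text{ on } W,\qquad\int_{W}h_{k,W}^r\le\|g_{k,W}\|_1 .
\]
Then $\sum_k2^{kp}\int h_k\,w\lesssim B\,(I+\Sigma^{1/r}I^{1/r'})$.
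\end{lemma}

\begin{proof}
The constant terms contribute $BI$. By \eqref{RH} and H\"older's inequality for sums,
\[
\sum_{k}\sum_{W\in\Wcal_k}2^{kp}\int_Wh_{k,W}\,w
\lesssim\Big(\sum_{k,W}2^{kp}\tau(W)\|g_{k,W}\|_1\Big)^{\frac1r}\Big(\sum_{k,W}2^{kp}w(2W)\Big)^{\frac1{r'}} .
\]
By \eqref{tails}, $\tau(W)\approx\tau(y,d_k(y))$ for $y\in W^*$. The bounded overlap of the sets $W^*\subset O_k$ then shows that the last two sums are $\lesssim\Sigma$ and $\lesssim I$, respectively.
\end{proof}

In view of \eqref{tails}, the sum $\Sigma$ sees the weight through cones of every aperture, whereas $I$ only sees it on the level sets. The next result compares them. Without the restriction to $D_k$, the sum would be of the type estimated by Sawyer \cite{Sawyer} for $p<q$. That restriction is what allows $p=q$.

\begin{proposition}\label{prop:angle}
We have $\Sigma\lesssim rI$. In particular, $\Sigma^{1/r}I^{1/r'}\lesssim I$.
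\end{proposition}

\begin{proof}
We first check that $\Sigma<\infty$. By Lemma \ref{lem:mass}, part $(b)$, $D_k\cap\supp f=\emptyset$ for $k\le k_0$, so only finitely many terms are non-zero. The $k$-th term is at most $2^{k(p-1)}\int(J_{O_k}f)\,w$. This integral converges locally, because $J_{O_k}f\in L^r$ by \eqref{Marc} and $w\in L^{r'}_{\rm loc}$ by \eqref{RH}. It converges at infinity, because there $J_{O_k}f(x)=O(|x|^{-nq})$.

Next, for $x\ne y$, define
\[
\Phi_k(x,y):=\frac{2^{k(p-1)}d_k(y)^{n(q-1)}}{(d_k(y)+|x-y|)^{nq}}=\frac{2^{k(p-q)}m_k(y)^{q-1}}{(d_k(y)+|x-y|)^{nq}},
\]
and let $l$ be the least integer such that $d_l(y)<|x-y|$. For $k\ge l$, the denominator is comparable to $|x-y|^{nq}$, and $2^{k(p-q)}\le2^{l(p-q)}$. Hence \eqref{geom} gives $\sum_{k\ge l}\one_{D_k}(y)\Phi_k(x,y)\lesssim\Phi_l(x,y)$. Since $k+1\le l$ exactly when $|x-y|\le d_k(y)$, we obtain
\[
\sum_{k\in\Z}\one_{D_k}(y)\Phi_k(x,y)\lesssim\sum_{k\le l}\Phi_k(x,y)=\sum_{k\in\Z}\one_{\{|x-y|\le d_k(y)\}}\Phi_{k+1}(x,y).
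\]
Integrating against $|f(y)|w(x)$, we arrive at
\[
\Sigma\lesssim\sum_{k\in\Z}2^{kp}\int h_k\,w,
\qquad
h_k(x):=2^{-k}\int_{\{y\in O_{k+1}:\,|x-y|\le d_k(y)\}}\frac{d_{k+1}(y)^{n(q-1)}\,|f(y)|}{(d_{k+1}(y)+|x-y|)^{nq}}\,dy .
\]

The function $h_k$ vanishes outside $O_k$. If $x\in W\in\Wcal_k$, only the points $y\in W^*$ contribute, by \eqref{near}. On $W^*\setminus D_k$ the kernel is $\lesssim|W|^{-1}$, by \eqref{nodrop}. Using \eqref{massW}, we get
\[
h_k\lesssim1+J_{O_{k+1}}g_{k,W}\qquad\text{on } W.
\]
By \eqref{Marc}, Lemma \ref{lem:sum} applies with $B\approx r$. Thus
\[
\Sigma\lesssim r\,(I+\Sigma^{1/r}I^{1/r'}).
\]
If $\Sigma\le I$ we are done. Otherwise, as $\Sigma$ is finite, it follows that $\Sigma/I\le(Cr)^{r'}\lesssim r$. The last assertion holds because $(Cr)^{1/r}\lesssim1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tents}}
The slice of the operator that corresponds to $\widehat{O_k}\setminus\widehat{O_{k+1}}$ is
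\[
u_k(x):=2^{-k}\sup\big\{|\Tcal_{a,b}f(x)|:\ a>0,\ d_{k+1}(x)\le a<b\le d_k(x)\big\},
\]
where an empty supremum is zero. In particular, $u_k$ vanishes outside $O_k$. Any interval $(a,b]$ is cut into finitely many pieces by the points $d_k(x)$, so $\Tcal^*f\le\sum_k2^ku_k$ by \eqref{trunc}. Since $\sum_{k}2^{k/2}\one_{O_k}\lesssim(Mf)^{1/2}$,
\[
\Tcal^*f\lesssim(Mf)^{\frac12}\sup_k2^{\frac k2}u_k\le(Mf)^{\frac12}\Big(\sum_k2^{kp}u_k^{2p}\Big)^{\frac1{2p}} .
\]
The Cauchy--Schwarz inequality then gives
\begin{equation}\label{CS}
\int(\Tcal^*f)^p\,w\lesssim I^{\frac12}\Big(\sum_k2^{kp}\int u_k^{2p}\,w\Big)^{\frac12}.
\end{equation}

Let $x\in W\in\Wcal_k$, and let $a,b$ be as in the definition of $u_k(x)$. By \eqref{trunc} and \eqref{near}, $K_{a,b}(x,\cdot)$ vanishes outside $W^*$. For $y\in W^*\setminus D_k$, \eqref{nodrop} implies that
\[
a+|x-y|\ge d_{k+1}(x)+|x-y|\ge d_{k+1}(y)\gtrsim\ell(W),
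\]
and hence $|K_{a,b}(x,y)|\lesssim|W|^{-1}$. Together with \eqref{massW}, this shows that
\[
u_k^{2p}\lesssim1+(\Tcal^*_{O_{k+1}}g_{k,W})^{2p}\qquad\text{on } W .
\]
By \eqref{hyp} with exponent $2pr$, the last term has $L^r$ norm $\lesssim r^{2p\beta}\|g_{k,W}\|_1^{1/r}$. We apply Lemma \ref{lem:sum} to $h_k=u_k^{2p}$ with $B\approx r^{2p\beta}$, and then Proposition \ref{prop:angle}. The sum in \eqref{CS} is thus $\lesssim r^{2p\beta}I$, and so $\int(\Tcal^*f)^pw\lesssim r^{p\beta}I$. Since $r\approx1+[w]_{C_q}$, the proof is complete.
\qed

\section{Quantitative estimates}\label{sec:estimates}

We now verify \eqref{hyp}, with $\beta=1$ for sparse operators and with $\beta=2$ for rough singular integrals.

\subsection{Calder\'on--Zygmund operators: proof of Theorem \ref{thm:quant}, part $(a)$}
By \eqref{sparse}, it is enough to consider a sparse operator $\Acal_\Scal$. The kernels
\[
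K_{a,b}(x,y):=\sum_{P\in\Scal,\ a<\diam P\le b}|P|^{-1}\one_P(x)\one_P(y)
\]
satisfy \eqref{trunc}, and $\Acal_\Scal f=\Tcal^*|f|$. Let $g$ be adapted to $O$. By \eqref{adapted}, the cubes $P\ni x$ with $\diam P>d_O(x)$ belong to $\Scal':=\{P\in\Scal:\avg{|g|}{P}\le C_n\}$. Therefore, for $u\ge0$,
\[
\int\Tcal^*_Og\;u\lesssim\sum_{P\in\Scal'}\avg{|g|}{P}\avg{u}{P}|E_P|\lesssim\int\min\{Mg,1\}\,Mu\lesssim r\|g\|_1^{1/r}\|u\|_{r'},
\]
where we used \eqref{minM}. This is \eqref{hyp} with $\beta=1$, and Theorem \ref{thm:tents} applies.
\qed

\begin{remark}\label{rem:sharp}
Let $n=1$, $w(x)=|x|^{\delta-1}$ with $\delta>0$ small, and $f=\one_{(0,1)}$. Then $[w]_{C_q}\le[w]_{A_1}\lesssim\delta^{-1}$ and $\|Mf\|_{L^p(w)}^p\approx\delta^{-1}$. The Hilbert transform of $f$ has a logarithmic singularity at the origin, so $\|Hf\|_{L^p(w)}^p\gtrsim\delta^{-p-1}$. Hence the linear dependence cannot be improved.
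\end{remark}

\subsection{Rough operators: proof of Theorem \ref{thm:quant}, part $(b)$}
If $n=1$, then $T_\Omega$ is a multiple of the Hilbert transform and part $(a)$ applies. Let then $n\ge2$ and $\|\Omega\|_\infty\le1$. Let $K_{a,b}$ be the restriction of the kernel of $T_\Omega$ to $a<|x-y|\le b$. Since $\Omega$ is bounded, \eqref{trunc} holds, and clearly $T^*_\Omega f\le\Tcal^*f$. It remains to prove \eqref{hyp} with $\beta=2$.

Fix $r\ge4$ and $g$ adapted to $O$. Let $a\ge d_O(x)$ and $2^{l-1}<a\le2^l$. The truncation of $T_\Omega g(x)$ to $|x-y|>a$ differs from $\sum_{j\ge l}K_j*g(x)$ by at most $Ca^{-n}\int_{B(x,a)}|g|$. By \eqref{adapted},
\begin{equation}\label{smooth}
\Tcal^*_Og(x)\lesssim\min\{Mg(x),1\}+\sup_{l:\,2^l\ge d_O(x)}\Big|\sum_{j\ge l}K_j*g(x)\Big| .
\end{equation}
We take the Calder\'on--Zygmund decomposition over the Whitney cubes:
\[
g=g_0+\sum_{W\in\Wcal(O)}b_W,\qquad b_W:=(g-\avg{g}{W})\one_W .
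\]
Then $\|g_0\|_\infty\lesssim1$ and $\|g_0\|_1\le\|g\|_1$. Besides, $\nu_W:=\|b_W\|_1\lesssim|W|$ and $\nu:=\sum_W\nu_W\le2\|g\|_1$. Write $\ell(W)=2^{j_W}$. If $2^j\ge d_O(x)$ and $K_j*b_W(x)\ne0$, there is $y\in W$ with $|x-y|\le2^j$. Then $\ell(W)\le d_O(y)<2^{j+1}$, that is, $j_W\le j$. Consequently, the supremum in \eqref{smooth} is at most a constant times
\begin{equation}\label{split}
T^*_\Omega g_0+Mg_0+\sum_{s\ge0}G_s,
\qquad
G_s:=\sup_{l\in\Z}\Big|\sum_{W:\,j_W+s\ge l}K_{j_W+s}*b_W\Big| .
\end{equation}
By \eqref{DHL}, the first two terms have $L^r$ norm $\lesssim r^2\|g\|_1^{1/r}$. We claim that
\begin{equation}\label{claim}
\|G_s\|_\rho\lesssim\rho\,\nu^{1/\rho}\quad(1\le\rho<\infty),
\qquad
\|G_s\|_2^2\lesssim2^{-\gamma s/6}\,\nu ,
\end{equation}
uniformly in $s$ and $\rho$. Assuming this, we have
\[
\int G_s^r\le\Big(\int G_s^2\Big)^{\frac12}\Big(\int G_s^{2r-2}\Big)^{\frac12}\le(Cr)^{r}\,2^{-\gamma s/12}\,\nu .
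\]
Hence $\sum_s\|G_s\|_r\lesssim r\,\nu^{1/r}\sum_s2^{-\gamma s/(12r)}\lesssim r^2\|g\|_1^{1/r}$. Together with \eqref{minM}, \eqref{smooth}, and \eqref{split}, this gives \eqref{hyp} with $\beta=2$.

Let us prove \eqref{claim}. Fix $s\ge0$, and let $P_W\in\mathscr D$ be the ancestor of $W$ with side length $2^{j_W+s}$. Then
\begin{equation}\label{size}
|K_{j_W+s}*b_W|\lesssim\psi_W:=\nu_W|P_W|^{-1}\one_{3P_W}.
\end{equation}
Since $W\subset3P_W$, Lemma \ref{lem:dual} applies to the functions $\psi_W$, and the first estimate in \eqref{claim} follows.

For the second one, we begin with a sum without supremum. Given any $\mathcal V\subset\Wcal(O)$, let $F:=\sum_{W\in\mathcal V}K_{j_W+s}*b_W$. We have
\begin{equation}\label{L2}
\|F\|_2^2\lesssim2^{-\gamma s/2}\,\nu .
\end{equation}
For $s\le3$ this follows from \eqref{size} and Lemma \ref{lem:dual}. For $s>3$, Theorem \ref{thm:Seeger} gives $F=F_1+F_2$ with $\|F_1\|_2^2+\|F_2\|_1\lesssim2^{-\gamma s}\nu$, while $\|F\|_3^3\lesssim\nu$ by Lemma \ref{lem:dual}. At each point, $|F|\le2|F_1|$ or $|F|\le2|F_2|$. Hence
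\[
\|F\|_2^2\le4\|F_1\|_2^2+(2\|F_2\|_1)^{1/2}\|F\|_3^{3/2},
\]
which proves \eqref{L2}.

We now express the supremum in $G_s$ through sums of this kind, by exploiting nested supports. This idea comes from B. Krause and M. Lacey \cite{KL}, and from X. Lai's proof \cite{Lai} of the weak type $(1,1)$ of $T^*_\Omega$. Those works use the Rademacher--Menshov inequality; a direct discretization is enough here.

Splitting the sum into $3^n$ parts as in Section \ref{subsec:tents}, we may assume that any two of the cubes $3P_W$ are nested or disjoint. We also discard the cubes with $\nu_W=0$. For each $P$ among the $P_W$, put
\[
F_P:=\sum_{W:\,P_W=P}K_{j_W+s}*b_W,\qquad
a_P:=\frac1{|P|}\sum_{W:\,P_W=P}\nu_W,\qquad
t_P:=\sum_{P':\,3P'\supset3P}a_{P'} .
\]
The last sum includes $P'=P$, and it is finite because $O$ is bounded. Define also
\[
H:=\sum_Pa_P\one_{3P}=\sum_W\psi_W,\qquad S_t:=\sum_{P:\,t_P\le t}F_P,\quad t>0 .
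\]
By \eqref{size}, $|F_P|\lesssim a_P\one_{3P}$ and $G_s\lesssim H$. Each $S_t$ satisfies \eqref{L2}.

Fix $x$. The cubes $3P$ that contain $x$ form a chain. When we pass from one of them to the next smaller one, $3P$, the number $t_P$ increases by $a_P>0$. Therefore each non-zero sum in the definition of $G_s(x)$ equals $S_{t_{P_0}}(x)$, for some $P_0$ with $x\in3P_0$. Note that $t_{P_0}\le H(x)$. Let $0<\theta\le1$ and $i:=\lceil t_{P_0}/\theta\rceil$. Then
\[
|S_{i\theta}(x)-S_{t_{P_0}}(x)|\lesssim\sum_{P:\ x\in3P,\ t_{P_0}<t_P\le i\theta}a_P\le\min\{\theta,H(x)\}.
\]
If $H(x)\le1/\theta$, then $i\le\theta^{-2}+1$. We have thus shown that
\[
G_s\lesssim H\one_{\{H>1/\theta\}}+\min\{\theta,H\}+\max_{1\le i\le\theta^{-2}+1}|S_{i\theta}| .
\]
By Lemma \ref{lem:dual} and \eqref{L2},
\[
\|G_s\|_2^2\lesssim\theta\|H\|_3^3+\theta\|H\|_1+\theta^{-2}2^{-\gamma s/2}\nu\lesssim(\theta+\theta^{-2}2^{-\gamma s/2})\,\nu .
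\]
The choice $\theta=2^{-\gamma s/6}$ gives \eqref{claim}.
\qed

\section{Characterization of the weights}\label{sec:weights}

The necessity of $C_p$ follows by testing \eqref{CF} on random sums, supported between consecutive level sets of $M\one_E$.

\begin{proposition}\label{prop:nec}
Let $1<p<\infty$. Let $T$ be a linear operator on $L^\infty_c(\R^n)$, represented away from the support of the function by a non-degenerate kernel with $|K(x,y)|\lesssim|x-y|^{-n}$. If \eqref{CF} holds, then $w\in C_p$.
\end{proposition}

\begin{proof}
We take the tails with $q=p$, and we may assume that they are finite. Let $\mathcal N$ be the constant in \eqref{CF}. Let $L$ and $N$ be positive integers, to be chosen, and let $E\subset Q$ with $0<|E|\le2^{-NL}|Q|$. Consider the sets $O_k:=\{M\one_E>2^k\}$. For $-NL\le k<0$, we have $O_k\subset3Q$, and $O_k$ contains almost every point of $E$.

For $k\in\{-L,-2L,\dots,-NL\}$, divide each cube of $\Wcal(O_k)$ into $2^{Ln}$ equal subcubes, and call $\mathcal P_k$ the resulting family. The sets
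\[
F_{k,P}:=P\setminus O_{k+L}\subset O_k\setminus O_{k+L},\qquad P\in\mathcal P_k,
\]
are pairwise disjoint subsets of $3Q$. We claim that, if $L$ is large depending only on $T$ and $n$, then
\begin{equation}\label{lower}
\sum_{P\in\mathcal P_k}|T\one_{F_{k,P}}(x)|^2\gtrsim1\qquad\text{for a.e. } x\in O_k .
\end{equation}

Let $x\in O_k$ and $t:=d_{O_k}(x)$, and let $B$ be the ball given by \eqref{nondeg}. The cubes of $\mathcal P_k$ that meet $B$ cover it, and have side length $\approx2^{-L}t$. Hence at most $C2^{Ln}$ of them are contained in $B$, and these cover $B$ except for a set of measure $\lesssim2^{-L}t^n$.

Next, $2^{-k}\one_E$ is adapted to $O_k$. By \eqref{adapted}, the average of $\one_E$ over a cube that meets $B(x,t)$ and has side length at least $t$ is at most $C2^k$. This is less than $2^{k+L}$ for $L$ large. Applying the weak type of $M$ to the smaller cubes, we get
\[
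|O_{k+L}\cap B(x,t)|\lesssim2^{-k-L}|E\cap B(x,C_nt)|\lesssim2^{-L}t^n .
\]
Since $|K(x,\cdot)|\lesssim t^{-n}$ on $B$, it follows that
\[
\Big|\sum_{P\in\mathcal P_k,\ P\subset B}\int_{F_{k,P}}K(x,y)\,dy\Big|\ge c_0-C2^{-L}.
\]
We fix $L$ so that the right-hand side is at least $c_0/2$. The sum has at most $C2^{Ln}$ terms, so \eqref{lower} follows from the Cauchy--Schwarz inequality.

Every finite sum $f=\sum\pm\one_{F_{k,P}}$ satisfies $|f|\le\one_{3Q}$. We apply \eqref{CF} to these sums and average over the signs. By \eqref{lower}, Khintchine's inequality, and monotone convergence,
\[
N^{p/2}w(E)\lesssim\int\Big(\sum_{k,P}|T\one_{F_{k,P}}|^2\Big)^{\frac p2}w\lesssim\mathcal N^p\int(M\one_{3Q})^p\,w\lesssim\mathcal N^p\,\tau(Q)|Q| .
\]
For $N$ large this is \eqref{smallsets}, with $NL$ in place of $N$. Then \eqref{RH} holds for some finite $r$. Taking $h$ there to be the characteristic function of an arbitrary measurable subset of $Q$, and using $w(2Q)\lesssim\tau(Q)|Q|$, we obtain \eqref{Cp} with $\delta=1/r$.
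\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Theorem \ref{thm:quant}, part $(b)$, with $q=p$, shows that $(a)$ implies $(c)$. Since $|T_\Omega f|\le T^*_\Omega f$ a.e., $(c)$ implies $(b)$. By Proposition \ref{prop:nec}, $(b)$ implies $(a)$. For a non-degenerate Calder\'on--Zygmund operator we argue in the same way, using Theorem \ref{thm:quant}, part $(a)$, and the classical inequality $|Tf|\le T^*f+C|f|$ a.e.
\qed

\section{Characterization of the kernels}\label{sec:kernels}

The weight below is supported on a sequence of distant balls, in the spirit of the example of L. Kahanp\"a\"a and L. Mejlbro revisited in \cite{CLRT}. We place the balls in directions where $\Omega$ is large. The tails are taken with $q=p$.

\subsection{Proof of Theorem \ref{thm:kernels}}
Let $K(x):=\Omega(x/|x|)|x|^{-n}$. Since $\Omega$ is not essentially bounded, for each $m\ge1$ there is a ball $\Delta_m$, centered on the unit sphere and with radius $\sigma_m\le1/4$, such that $\avg{|K|}{\Delta_m}>2^m$. Fix $f\in C^\infty_c(\R^n)$ with $\int f=1$. As $R\to\infty$, the functions $R^nT_\Omega f(R\,\cdot)$ converge to $K$ in $L^1(\Delta_m)$.

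Split the positive integers into consecutive blocks $\mathcal I_1,\mathcal I_2,\dots$, where $\mathcal I_m$ has $N_m\ge\sigma_m^{-np}$ elements. For $i\in\mathcal I_m$, set
\[
\mu_i:=\frac{2^{-m}}{N_m},\qquad V_i:=\sum_{l\ge i}\mu_l .
\]
Then $\sum_i\mu_i=1$ and $\mu_i\le2^{-m}\le V_{i+1}$, so that $V_i\le2V_{i+1}$. Choose numbers $R_i\ge1$ inductively, with $R_{i+1}\ge4R_i$ and $R_{i+1}^{n(p-1)}\ge2R_i^{n(p-1)}$. We take them so large that
\[
\avg{|T_\Omega f|}{B_i}\ge2^mR_i^{-n},\qquad\text{where } B_i:=\{R_ix:x\in\Delta_m\},\quad i\in\mathcal I_m .
\]
The balls $B_i$ are disjoint and have radii $\rho_i:=\sigma_mR_i$, and the sequence $R_i^{n(p-1)}V_i$ is non-decreasing. Define
\[
w:=\sum_{i\ge1}w_i\one_{B_i},\qquad w_i:=\frac{\mu_iR_i^{np}}{|B_i|} .
\]
Since $Mf\le C_fR_i^{-n}$ on $B_i$, we have $\int(Mf)^pw\le C_f^p\sum_i\mu_i<\infty$. On the other hand, Jensen's inequality gives
\[
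\int|T_\Omega f|^p\,w\ge\sum_{m\ge1}\sum_{i\in\mathcal I_m}2^{mp}\mu_i=\sum_{m\ge1}2^{m(p-1)}=\infty .
\]

It remains to show that $w\in C_p$. We shall see that $w_i\lesssim\tau(Q)$ whenever a cube $Q$ meets $B_i$. This means that $w\lesssim\tau(Q)$ on $Q$, which implies \eqref{Cp} with $\delta=1$.

If $\ell(Q)\le\rho_i$, then $|3Q\cap B_i|\gtrsim|Q|$, and hence $\tau(Q)\gtrsim\avg{w}{3Q}\gtrsim w_i$. Assume now that $\ell(Q)>\rho_i$. By the choice of $N_m$,
\begin{equation}\label{height}
w_i\approx\mu_i\,\sigma_m^{-np}\rho_i^{n(p-1)}\le2^{-m}\rho_i^{n(p-1)}\le V_i\,\rho_i^{n(p-1)} .
\end{equation}
Let $j\ge i$ be the least index with $R_j\ge\ell(Q)$. For $l\ge j$ we have $M\one_Q\gtrsim|Q|R_l^{-n}$ on $B_l$, and therefore
\[
\tau(Q)\gtrsim\ell(Q)^{n(p-1)}V_j .
\]
If $j=i$, the right-hand side is at least $\rho_i^{n(p-1)}V_i$. If $j>i$, it is at least
\[
\tfrac12R_{j-1}^{n(p-1)}V_{j-1}\ge\tfrac12R_i^{n(p-1)}V_i\ge\tfrac12\rho_i^{n(p-1)}V_i .
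\]
In both cases \eqref{height} yields $w_i\lesssim\tau(Q)$.
\qed

\begin{thebibliography}{99}

\bibitem{Canto} J. Canto, \emph{Sharp reverse H\"older inequality for $C_p$ weights and applications}, J. Geom. Anal. \textbf{31} (2021); arXiv:1811.05209.

\bibitem{CLRT} J. Canto, K. Li, L. Roncal, and O. Tapiola, \emph{$C_p$ estimates for rough homogeneous singular integrals and sparse forms}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{22} (2021); arXiv:1909.08344.

\bibitem{CLPR} M.E. Cejas, K. Li, C. P\'erez, and I.P. Rivera-R\'ios, \emph{Vector-valued operators, optimal weighted estimates and the $C_p$ condition}, Sci. China Math. \textbf{63} (2020); arXiv:1712.05781.

\bibitem{CF} R.R. Coifman and C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. \textbf{51} (1974), 241--250.

\bibitem{CMS} R.R. Coifman, Y. Meyer, and E.M. Stein, \emph{Some new function spaces and their applications to harmonic analysis}, J. Funct. Anal. \textbf{62} (1985), 304--335.

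\bibitem{CCDO} J.M. Conde-Alonso, A. Culiuc, F. Di Plinio, and Y. Ou, \emph{A sparse domination principle for rough singular integrals}, Anal. PDE \textbf{10} (2017), 1255--1284.

\bibitem{DHL} F. Di Plinio, T. Hyt\"onen, and K. Li, \emph{Sparse bounds for maximal rough singular integrals via the Fourier transform}, Ann. Inst. Fourier \textbf{70} (2020), 1871--1902.

\bibitem{FS} C. Fefferman and E.M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. \textbf{93} (1971), 107--115.

\bibitem{HRT} T. Hyt\"onen, L. Roncal, and O. Tapiola, \emph{Quantitative weighted estimates for rough homogeneous singular integrals}, Israel J. Math. \textbf{218} (2017), 133--164.

\bibitem{KL} B. Krause and M.T. Lacey, \emph{Sparse bounds for maximally truncated oscillatory singular integrals}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{20} (2020), 415--435.

\bibitem{Lacey} M.T. Lacey, \emph{An elementary proof of the $A_2$ bound}, Israel J. Math. \textbf{217} (2017), 181--195.

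\bibitem{Lai} X. Lai, \emph{Weak $(1,1)$ estimate for maximal operator associated with rough singular integrals}, preprint, 2025.

\bibitem{Lerner} A.K. Lerner, \emph{A characterization of the weighted weak type Coifman--Fefferman and Fefferman--Stein inequalities}, arXiv:1910.07245.

\bibitem{LN} A.K. Lerner and F. Nazarov, \emph{Intuitive dyadic calculus: the basics}, Expo. Math. \textbf{37} (2019), 225--265.

\bibitem{LO} A.K. Lerner and S. Ombrosi, \emph{The $C_p$ conjecture of Muckenhoupt}, arXiv:2610.34099.

\bibitem{LPRR} K. Li, C. P\'erez, I.P. Rivera-R\'ios, and L. Roncal, \emph{Weighted norm inequalities for rough singular integral operators}, J. Geom. Anal. \textbf{29} (2019), 2526--2564.

\bibitem{Muck} B. Muckenhoupt, \emph{Norm inequalities relating the Hilbert transform to the Hardy--Littlewood maximal function}, in: Functional analysis and approximation (Oberwolfach, 1980), Birkh\"auser, 1981, 219--231.

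\bibitem{PA} C. Prisuelos-Arribas, \emph{Weighted Hardy spaces associated with elliptic operators. Part III: Characterizations of $H^p_L(w)$ and the weighted Hardy space associated with the Riesz transform}, J. Geom. Anal. \textbf{29} (2019), 451--509.

\bibitem{Sawyer} E.T. Sawyer, \emph{Norm inequalities relating singular integrals and the maximal function}, Studia Math. \textbf{75} (1983), 253--263.

\bibitem{Seeger} A. Seeger, \emph{Singular integral operators with rough convolution kernels}, J. Amer. Math. Soc. \textbf{9} (1996), 95--105.

\end{thebibliography}

\end{document}
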